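\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptionA}{Assumption}
\renewcommand{\theassumptionA}{A\arabic{assumptionA}}
\newtheorem{assumptionI}{Assumption}
\renewcommand{\theassumptionI}{I\arabic{assumptionI}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}

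\title{\textbf{A short derivation of the magnetic Vlasov equation\\
from many-body Schr\"odinger dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Stegm\"uller recently proved that, for $N$ fermions in a non-constant magnetic field with
$\hbar=N^{-1/3}$, the $k$-particle magnetic Husimi measures converge weakly in $L^1$ to tensor powers
of the solution of the magnetic Vlasov equation. We reprove this by one Gr\"onwall estimate for the
fluctuations of one-particle observables, which is closed by the Pauli principle. The proof uses no
hierarchy, no extraction of subsequences and no moment bounds. It requires weaker hypotheses, and it
bounds the fluctuations at time $t$ by a multiple of their initial size plus $\sqrt\hbar$. We also
recover the convergence in the Wasserstein distance $\mathbb W_2$.
\end{abstract}

\noindent\textbf{Keywords:} Magnetic Vlasov equation $\cdot$ Mean-field limit $\cdot$ Semiclassical
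limit $\cdot$ Husimi measure $\cdot$ Pauli principle $\cdot$ Quantum empirical measure

\section{Introduction}

Let $L^2_a(\R^{3N})$ be the space of antisymmetric square integrable functions of
$x_1,\dots,x_N\in\R^3$. On this space, $N$ fermions with vector potential $A$, external potential $V$
and pair interaction $W$ have the Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\Big(\tfrac12\Pi_j^2+V(x_j)\Big)+\frac1{2N}\sum_{j\ne l}W(x_j-x_l),
\qquad \Pi=-i\hbar\nabla+A(x).
\end{equation}
Here and below, $O_j$ is the one-particle operator $O$ acting on $x_j$. A unit vector $\Psi_{N,0}$
evolves into $\Psi_{N,t}=e^{-itH_N/\hbar}\Psi_{N,0}$.

We always take $\hbar=N^{-1/3}$. As $N\to\infty$, the distribution of positions $q$ and velocities $v$
should then obey the magnetic Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_t\f_t+v\cdot\nabla_q\f_t-\big(v\times B+\nabla V+\nabla W*\rho_t\big)\cdot\nabla_v\f_t=0,
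\qquad B=\nabla\times A,\quad \rho_t=\int \f_t\,dv .
\end{equation}
This was established by Chen and Stegm\"uller \cite{CS}. The purpose of this paper is to give a simpler
proof of their theorem.

\subsection{Literature Review}

For classical particles with Lipschitz forces, Braun and Hepp \cite{BH} and Dobrushin \cite{Do} obtained
the mean-field limit from a stability estimate for the empirical measure. For quantum particles, one
can either pass through the Hartree--Fock equation or take both limits at once.

The first approach was carried out for $A=0$ in \cite{EESY,BPS,PP} and \cite{BPSS}. With a magnetic
field, the Hartree--Fock equation was derived for constant $B$ in \cite{BBMN}, and its semiclassical
limit for non-constant $B$ is treated in \cite{CY}.

The second approach begins with Narnhofer and Sewell \cite{NS} and Spohn \cite{Sp}, for $A=0$. Golse and
Paul \cite{GP1} gave a quantitative result in a Wasserstein-type pseudo-distance. It requires the full
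$N$-body initial state to be close to a classical product density in that pseudo-distance, which is not
among the hypotheses here. Chen, Lee and Liew \cite{CLL} worked with a BBGKY hierarchy for Husimi
measures, and \cite{CS} extends their method to magnetic fields. That proof derives the hierarchy,
bounds eight kinds of remainder by non-stationary phase, propagates moments, extracts weakly convergent
subsequences, and invokes uniqueness for the infinite hierarchy. We know of no other proof of the
magnetic theorem.

Our method is closest to a second paper of Golse and Paul \cite{GP2}. They introduced the averages
$N^{-1}\sum_jO_j$ as a quantum empirical measure. By estimating their deviation from the mean-field
solution, they derived the Hartree equation uniformly in $\hbar$, for product states and under a decay
condition on the Fourier transform of $W$. We adopt their scheme, with test functions carried by the
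classical flow as in the classical theory. We also borrow the fermionic Hilbert--Schmidt bound of
\cite{BPS}, and the practice of estimating semiclassical errors in that norm from \cite{BPSS}. What we
add is the way the estimate is closed. The interaction is expanded in coherent states instead of plane
waves, and each coherent state holds at most one fermion. This is why $W\in W^{2,\infty}$ is enough.

\subsection{Setting and the Main Result}

All potentials are real, and the conditions on them are those of \cite{CS}.

\begin{assumptionA}\label{A1}
$A\in C^1(\R^3;\R^3)$, and $\nabla A$ is bounded and Lipschitz.
\end{assumptionA}
\begin{assumptionA}\label{A2}
$V\in C^2(\R^3)$ is bounded below, and $\nabla^2V$ is bounded.
\end{assumptionA}
\begin{assumptionA}\label{A3}
$W\in W^{2,\infty}(\R^3)$ is even.
\end{assumptionA}

By \cite{LS}, $(-i\nabla+\mathbf a)^2+u$ is essentially self-adjoint on $C_c^\infty(\R^d)$ if
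$\mathbf a\in L^4_{\rm loc}$, $\operatorname{div}\mathbf a\in L^2_{\rm loc}$ and
$0\le u\in L^2_{\rm loc}$. Hence $C_c^\infty(\R^{3N})$ is a core for $H_N$ on $L^2(\R^{3N})$. The
coherent states are built from a profile $g$.

\begin{assumptionA}\label{A4}
$g\in H^1(\R^3;\R)$, $\|g\|_2=1$ and $|x|g\in L^2$.
\end{assumptionA}

The change of variables $p=v-A(q)$ is a volume preserving, bi-Lipschitz $C^1$ diffeomorphism of $\R^6$.
We therefore regard functions on phase space as functions of $z=(q,p)$ without renaming them, and
$v$ stands for $p+A(q)$. Put
\[
g^\hbar(x)=\hbar^{-3/4}g(x/\sqrt\hbar),\qquad g_z(x)=g^\hbar(x-q)\,e^{ip\cdot x/\hbar},\qquad
P_z=|g_z\rangle\langle g_z| .
\]
Let $a(u)$ and $a^\dagger(u)$ be the fermionic annihilation and creation operators. By the
anticommutation relations, they have norm at most $\|u\|_2$. The magnetic Husimi measures
\cite{FLS,CS} are the symmetric, consistent probability densities
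\begin{equation}\label{eq:husimi}
\begin{split}
\w^{(k)}_{N,t}(z_1,\dots,z_k)
&=\frac{N^k(N-k)!}{(2\pi)^{3k}N!}\,\big\|a(g_{z_k})\cdots a(g_{z_1})\Psi_{N,t}\big\|^2\\
&=(2\pi\hbar)^{-3k}\big\langle\Psi_{N,t},(P_{z_1})_1\cdots(P_{z_k})_k\Psi_{N,t}\big\rangle .
\end{split}
\end{equation}
The first expression shows that
\begin{equation}\label{eq:bounded}
0\le\w^{(k)}_{N,t}\le k^k\qquad\text{for all }N\ge k .
\end{equation}

\begin{assumptionI}[Classical Initial Data]\label{I1}
$\f_0$ is a bounded probability density with compact support.
\end{assumptionI}

By a weak solution of \eqref{eq:vlasov} we mean a narrowly continuous curve of uniformly bounded
probability densities which solves the equation in distributions. Narrow convergence is convergence
against bounded continuous functions. We write $v_\mu,A_\mu,\Pi_\mu$, $\mu=1,2,3$, for Cartesian
components. Since $v\times B=\sum_\mu v_\mu\nabla A_\mu-(v\cdot\nabla)A$, equation \eqref{eq:vlasov}
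reads in the variable $z$
\begin{equation}\label{eq:b}
\partial_t\f_t+b_t\cdot\nabla_z\f_t=0,\qquad
b_t=\Big(v,\ -\sum\nolimits_\mu v_\mu\nabla A_\mu-\nabla V-\nabla W*\rho_t\Big).
\end{equation}
The following is classical \cite{Do}. We include the proof in Appendix~\ref{app}.

\begin{proposition}[Well-Posedness]\label{prop:flow}
Under Assumptions \ref{A1}--\ref{A3} and \ref{I1}, equation \eqref{eq:vlasov} has a unique weak solution
on every interval $[0,T]$. The flow $X_{t,s}$ of $b$ from time $s$ to time $t$ preserves volume, the map
$(t,s,z)\mapsto X_{t,s}(z)$ is Lipschitz on bounded sets, and $\f_t=\f_0\circ X_{0,t}$. In particular,
the supports of $\f_t$, $t\le T$, lie in a fixed ball.
\end{proposition}

\begin{assumptionI}[Factorized Initial Data]\label{I2}
$\w^{(2)}_{N,0}\to\f_0^{\otimes2}$ narrowly as $N\to\infty$.
\end{assumptionI}

\begin{theorem}[Convergence to the Magnetic Vlasov Equation]\label{thm:main}
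Under Assumptions \ref{A1}--\ref{A4}, \ref{I1} and \ref{I2}, for all $k\ge1$ and $t\ge0$,
\[
\w^{(k)}_{N,t}\rightharpoonup\f_t^{\otimes k}\quad\text{weakly in }L^1(\R^{6k})\text{ as }N\to\infty .
\]
\end{theorem}

This contains the main result \cite[Theorem 1.1]{CS}. That theorem assumes in addition that $g\in H^2$
and $|x|^2g,\,|x|^2\nabla g\in L^2$, that the initial measures converge weakly in $L^1$ for every $k$,
and that the two sequences
\[
e_N=\tfrac1N\langle\Psi_{N,0},H_N\Psi_{N,0}\rangle,\qquad m_N=\int|q|^2\,\w^{(1)}_{N,0}
\]
are bounded. We need these sequences only for the Wasserstein convergence, also due to \cite{CS}.
Distances are taken in the variables $(q,v)$, and the classical energy is
\[
\mathcal E[\f_t]=\int\big(\tfrac12|v|^2+V\big)\f_t+\tfrac12\int(W*\rho_t)\,\rho_t .
\]

\begin{theorem}[Wasserstein Convergence]\label{thm:W2}
In the setting of Theorem \ref{thm:main}, let $e_N$ and $m_N$ be bounded. Then
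$\mathbb W_r(\w^{(k)}_{N,t},\f_t^{\otimes k})\to0$ for all $k\ge1$, $t\ge0$ and $1\le r<2$. The same
holds for $r=2$ if $\limsup e_N\le\mathcal E[\f_0]$ and $m_N\to\int|q|^2\f_0$.
\end{theorem}

\subsection{Proof Strategy}

Write $\dG(O)=\sum_jO_j$. For a bounded function $\phi$ on $\R^6$, define
\[
\Op(\phi)=\frac1{(2\pi\hbar)^3}\int\phi(z)P_z\,dz,\qquad
M(\phi)=\frac1N\,\dG(\Op(\phi))=\frac1{(2\pi)^3}\int\phi(z)\,n(z)\,dz .
\]
Here $n(z)=\dG(P_z)=a^\dagger(g_z)a(g_z)$ is the occupation number of $g_z$. On $L^2_a$ it satisfies
the Pauli bound $\|n(z)\|\le1$.

For fixed $q$, the function $\J\psi(z)=(2\pi\hbar)^{-3/2}\langle g_z,\psi\rangle$ is the unitary
$\hbar$-Fourier transform of $g^\hbar(x-q)\psi(x)$. So $\J$ is an isometry from $L^2(\R^3)$ into
$L^2(\R^6)$, and $\Op(\phi)=\J^*\phi\J$. It follows that $M(1)=1$ and $\|M(\phi)\|\le\|\phi\|_\infty$.
If $u$ depends only on $q$, then $\Op(u)$ is multiplication by $u*(g^\hbar)^2$.

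The \textbf{first step} compares the quantum and classical evolution of $M(\phi)$. Up to a small
error, they differ only through the fluctuation of the force,
\[
G_t(q)=\frac1N\sum_{l=1}^N\nabla W(q-x_l)-(\nabla W*\rho_t)(q),
\]
which is a multiplication operator on $L^2_a$ for each $q$.

\begin{theorem}[Evolution of Averaged Observables]\label{thm:comm}
Let Assumptions \ref{A1}--\ref{A4} and \ref{I1} hold, and let $\phi$ be Lipschitz and supported in
$\{|z|\le R\}$. Then $M(\phi)$ preserves the domain of $H_N$, and on $L^2_a(\R^{3N})$
\begin{equation}\label{eq:comm}
\frac i\hbar[H_N,M(\phi)]=M(b_t\cdot\nabla\phi)
-\frac1{(2\pi)^3}\int\nabla_p\phi(z)\cdot n(z)\,G_t(q)\,dz+\mathcal R,
\qquad\|\mathcal R\|\le C_R\Lip(\phi)\sqrt\hbar .
\end{equation}
The constant $C_R$ depends only on $R$, $A$, $V$, $W$ and $g$.
\end{theorem}

The \textbf{second step} is a stability estimate. Let $\cL$ be the set of real functions on $\R^6$ with
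$\|\phi\|_\infty\le1$ and $\Lip(\phi)\le1$, and put
\[
\delta_t(\phi)=\Big\|\Big(M(\phi)-\int\phi\,\f_t\Big)\Psi_{N,t}\Big\|,\qquad
\eps_N(t)=\sup_{\phi\in\cL}\delta_t(\phi).
\]

\begin{theorem}[Fluctuation Bound]\label{thm:stab}
Let Assumptions \ref{A1}--\ref{A4} and \ref{I1} hold, and let $T>0$. There is a constant $C$ such that,
for every $N\ge2$ and every unit vector $\Psi_{N,0}\in L^2_a(\R^{3N})$,
\begin{equation}\label{eq:stab}
\eps_N(t)\le C\big(\eps_N(0)+\sqrt\hbar\,\big),\qquad0\le t\le T .
\end{equation}
\end{theorem}

To prove it, we let $\phi$ move with the flow, so that its time derivative cancels the first term in
\eqref{eq:comm}. In the second term we discard $n(z)$ by the Pauli bound. What remains is
$\|G_t(q)\Psi_{N,t}\|$, which is again the fluctuation of a bounded Lipschitz observable.

The \textbf{third step} is elementary. Assumption \ref{I2} gives $\eps_N(0)\to0$, and $\eps_N(t)\to0$
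forces all the Husimi measures to factorize.

\subsection{Organization of the Paper}

Sections \ref{sec:comm}, \ref{sec:stab} and \ref{sec:main} carry out the three steps and complete the
proof of Theorem \ref{thm:main}. Section \ref{sec:W2}, which is not needed for that theorem, proves
Theorem \ref{thm:W2}. Appendix \ref{app} treats the classical equation. No result of \cite{CS} is used.
Constants may change from line to line, and never depend on $N$.

\section{The Evolution of Averaged Observables}\label{sec:comm}

In this section we prove Theorem \ref{thm:comm}. All errors are estimated in the Hilbert--Schmidt norm
of one particle. This suffices because of the following bound from \cite{BPS}.

\begin{lemma}[Fermionic Bounds]\label{lem:pauli}
On $L^2_a(\R^{3N})$ we have $\|\dG(E)\|\le\sqrt N\,\|E\|_{\HS}$. If $E$ has rank one, then
$\|\dG(E)\|\le\|E\|$.
\end{lemma}

\begin{proof}
The second claim follows from $\dG(|u\rangle\langle u'|)=a^\dagger(u)a(u')$. For an orthonormal basis
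$(u_m)$, we have $\dG(E)=\sum_ma^\dagger(Eu_m)a(u_m)$ and $\sum_m\|a(u_m)\Psi\|^2=N\|\Psi\|^2$. The
Cauchy--Schwarz inequality gives the first claim.
\end{proof}

For a bounded, compactly supported function $\theta(q,p)$ and an amplitude $\sigma(q,x,y)$, let
$I[\theta,\sigma]$ be the operator with kernel
\[
I[\theta,\sigma](x,y)=\frac1{(2\pi\hbar)^3}\iint\theta(q,p)\,\sigma(q,x,y)\,
e^{ip\cdot(x-y)/\hbar}\,dq\,dp .
\]
If both arguments are vectors, their scalar product is meant. Thus $\Op(\theta)=I[\theta,\sigma_0]$
with $\sigma_0=g^\hbar(x-q)\,g^\hbar(y-q)$.

\begin{lemma}[Hilbert--Schmidt Bound]\label{lem:HS}
If $|\sigma(q,x,y)|\le h(x-q)\,h(y-q)$ whenever $(q,p)\in\operatorname{supp}\theta$, then
\[
\|I[\theta,\sigma]\|_{\HS}\le\sqrt N\,\|\theta\|_2\,\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\check\theta(q,\xi)=(2\pi\hbar)^{-3}\int\theta(q,p)e^{ip\cdot\xi/\hbar}dp$. By Plancherel,
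$\|\check\theta\|_2^2=(2\pi\hbar)^{-3}\|\theta\|_2^2\le N\|\theta\|_2^2$. By Cauchy--Schwarz in $q$,
\[
|I[\theta,\sigma](x,y)|^2\le\|h\|_2^2\int|\check\theta(q,x-y)|^2\,h(x-q)^2\,dq .
\]
Integrate first in $y$ and then in $x$.
\end{proof}

Fix $R$, and write $S\approx S'$ if $\|S-S'\|_{\HS}\le C_R\sqrt{N\hbar}$. Commutators are understood
as forms on $C_c^\infty$, so they can be computed by differentiating kernels.

\begin{lemma}[One-Particle Commutators]\label{lem:one}
Let $\phi$ be supported in $\{|z|\le R\}$ with $\Lip(\phi)\le1$, and let $U$ have a Lipschitz gradient.
Then
\begin{align}
\tfrac i\hbar[U,\Op(\phi)]&\approx-\Op(\nabla U\cdot\nabla_p\phi),\label{eq:pot}\\
\tfrac i\hbar[\tfrac12\Pi^2,\Op(\phi)]&\approx
\sum\nolimits_\mu\Op\big(v_\mu(\partial_{q_\mu}\phi-\nabla A_\mu\cdot\nabla_p\phi)\big).\label{eq:kin}
\end{align}
The constant in \eqref{eq:pot} depends on $U$ only through $\Lip(\nabla U)$.
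\end{lemma}

\begin{proof}
\emph{Freezing a coefficient.} Let $\theta$ be supported in $\{|z|\le R\}$ with $|\theta|\le C_R$. Put
$h=(1+|x|)|g|+|\nabla g|\in L^2$ and $h^\hbar=\hbar^{-3/4}h(\cdot/\sqrt\hbar)$. Then
\begin{equation}\label{eq:envelope}
\big(|x-q|+|y-q|\big)|\sigma_0|+\hbar\big(|\sigma_0|+|\nabla_x\sigma_0|+|\nabla_y\sigma_0|\big)
\le C\sqrt\hbar\;h^\hbar(x-q)\,h^\hbar(y-q).
\end{equation}
Suppose that a function $c(x,y)$ satisfies
\begin{equation}\label{eq:c}
|c(x,y)-c(q,q)|\le C_R\big(|x-q|+|y-q|\big)\qquad\text{for }|q|\le R\text{ and }x,y\in\R^3 .
\end{equation}
Then Lemma \ref{lem:HS} and \eqref{eq:envelope} give
\begin{equation}\label{eq:freeze}
I[\theta,c\,\sigma_0]\approx\Op\big(c(q,q)\,\theta\big).
\end{equation}

\emph{The potential term.} The function $Q_U(x,y)=\int_0^1\nabla U(y+\tau(x-y))\,d\tau$ is Lipschitz,
equals $\nabla U(q)$ at $x=y=q$, and satisfies $U(x)-U(y)=Q_U\cdot(x-y)$. Multiplying
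$e^{ip\cdot(x-y)/\hbar}$ by $\frac i\hbar(x-y)$ amounts to applying $\nabla_p$. An integration by parts
in $p$ therefore gives the exact identity
\begin{equation}\label{eq:exact}
\tfrac i\hbar[U,\Op(\phi)]=-I[\nabla_p\phi,\,Q_U\sigma_0],
\end{equation}
and \eqref{eq:pot} follows from \eqref{eq:freeze}.

\emph{The kinetic term.} Since $(\nabla_x+\nabla_y)\sigma_0=-\nabla_q\sigma_0$, an integration by parts
in $q$ gives $[\partial_\mu,\Op(\phi)]=\Op(\partial_{q_\mu}\phi)$. With \eqref{eq:exact} for $U=A_\mu$,
we obtain
\begin{equation}\label{eq:K}
K_\mu\coloneqq\tfrac i\hbar[\Pi_\mu,\Op(\phi)]
=I[\partial_{q_\mu}\phi,\,\sigma_0]-I[\nabla_p\phi,\,Q_{A_\mu}\sigma_0].
\end{equation}
By Assumption \ref{A1}, this is a sum of four operators $S=I[\theta,c\,\sigma_0]$ with $c$ bounded and
Lipschitz. For each of them, differentiating the kernel gives
\[
\tfrac12(\Pi_\mu S+S\,\Pi_\mu)
=I[p_\mu\theta,\,c\,\sigma_0]
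+I\Big[\theta,\,\tfrac{A_\mu(x)+A_\mu(y)}2\,c\,\sigma_0\Big]
-\tfrac{i\hbar}2\,I\big[\theta,\,(\partial_{x_\mu}-\partial_{y_\mu})(c\,\sigma_0)\big].
\]
The last term is $\approx0$ by Lemma \ref{lem:HS} and \eqref{eq:envelope}. The coefficient in the middle
term satisfies \eqref{eq:c}, because $c$ is bounded, $A$ and $c$ are Lipschitz, and $|A(q)|\le C_R$ for
$|q|\le R$. So \eqref{eq:freeze} applies to the first two terms, and
\[
\tfrac12(\Pi_\mu S+S\,\Pi_\mu)\approx\Op\big(v_\mu\,c(q,q)\,\theta\big).
\]
Since $\frac i\hbar[\frac12\Pi^2,\Op(\phi)]=\frac12\sum_\mu(\Pi_\mu K_\mu+K_\mu\Pi_\mu)$, this proves
\eqref{eq:kin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
We may assume $\Lip(\phi)\le1$. Since $W$ is even,
\[
\frac i\hbar[H_N,M(\phi)]=\frac1N\,\dG\Big(\frac i\hbar\big[\tfrac12\Pi^2+V,\Op(\phi)\big]\Big)
+\frac1{N^2}\sum_l\sum_{j\ne l}\frac i\hbar\big[W(x_j-x_l),\Op(\phi)_j\big]
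\]
as forms on the core $C_c^\infty(\R^{3N})$. The right side is bounded by Lemma \ref{lem:one}. Hence the
identity extends to the domain of $H_N$, and $M(\phi)$ preserves that domain. We now restrict to
$L^2_a$.

\emph{The one-body part.} By Lemmas \ref{lem:one} and \ref{lem:pauli}, the first term equals
$M\big(b_t\cdot\nabla\phi+(\nabla W*\rho_t)\cdot\nabla_p\phi\big)$, up to an error of norm at most
$N^{-1}\sqrt N\cdot C_R\sqrt{N\hbar}=C_R\sqrt\hbar$.

\emph{The interaction.} Fix $l$ and the value of $x_l$. Apply \eqref{eq:pot} with $U=W(\cdot-x_l)$, and
then Lemma \ref{lem:pauli} to the other $N-1$ variables, in which the wave function is antisymmetric.
The error in $\sum_{j\ne l}$ has norm at most $C_RN\sqrt\hbar$, uniformly in $x_l$. Thus, up to an error
$C_R\sqrt\hbar$, the second term equals
\[
-\frac1{(2\pi)^3N}\int\nabla_p\phi(z)\cdot\sum_{j\ne l}(P_z)_j\,\nabla W(q-x_l)\,dz .
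\]
The omitted terms $j=l$ add up to $\dG(P_z\nabla W(q-\cdot))$. Each component of $P_z\nabla W(q-\cdot)$
has rank at most one and norm at most $\|\nabla W\|_\infty$. By Lemma \ref{lem:pauli}, including these
terms costs at most $C_R/N$, and the double sum becomes $n(z)\sum_l\nabla W(q-x_l)$. Adding the
one-body part gives \eqref{eq:comm}.
\end{proof}

\section{The Fluctuation Bound}\label{sec:stab}

Here we prove Theorem \ref{thm:stab}. We first relate products of the operators $M(\phi)$ to the Husimi
measures. For $k=2$ the computation appears in \cite{GP2}.

\begin{lemma}[Products of Averages]\label{lem:count}
If $\|\phi_1\|_\infty,\dots,\|\phi_k\|_\infty\le1$ and $k\le N$, then
\[
\Big|\big\langle\Psi_{N,t},M(\phi_1)\cdots M(\phi_k)\Psi_{N,t}\big\rangle
-\int\phi_1\otimes\dots\otimes\phi_k\;\w^{(k)}_{N,t}\Big|\le\frac{k(k-1)}N .
\]
\end{lemma}

\begin{proof}
The expectation is the average over $(j_1,\dots,j_k)$ of
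$\langle\Psi_{N,t},\Op(\phi_1)_{j_1}\cdots\Op(\phi_k)_{j_k}\Psi_{N,t}\rangle$. Each term has modulus at
most $1$. By \eqref{eq:husimi}, it equals the integral when the indices are distinct. The proportion of
the remaining terms is at most $k(k-1)/2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Both sides of \eqref{eq:stab} are continuous in $\Psi_{N,0}$, so we may take $\Psi_{N,0}$ in the domain
of $H_N$. The function $\eps_N$ is bounded by $2$, and it is measurable as a supremum of continuous
functions. Choose a compactly supported $\chi\in\cL$ with $\chi\ge0$ and $\chi=1$ on the supports of all
$\f_t$, $t\le T$. Fix $\phi\in\cL$ and $t\le T$.

\emph{Reduction to compact support.} We have $|(1-\chi)\phi|\le1-\chi$ and $\w^{(2)}_{N,t}\ge0$. Two
applications of Lemma \ref{lem:count} with $k=2$ give
\[
\big\|M((1-\chi)\phi)\Psi_{N,t}\big\|^2\le\int(1-\chi)^{\otimes2}\,\w^{(2)}_{N,t}+\frac2N
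\le\big\|M(1-\chi)\Psi_{N,t}\big\|^2+\frac4N=\delta_t(\chi)^2+\frac4N .
\]
Since $(1-\chi)\f_t=0$, it follows that
\begin{equation}\label{eq:cut}
\delta_t(\phi)\le\delta_t(\chi\phi)+\delta_t(\chi)+2N^{-1/2}.
\end{equation}

\emph{The force.} Fix $q$ and $\mu$, and let $u=\partial_\mu W(q-\cdot)$, viewed as a function of the
position variable on phase space. It is bounded and Lipschitz uniformly in $q$, and
$\|u-u*(g^\hbar)^2\|_\infty\le C\sqrt\hbar$. So the $\mu$-th component of $G_s(q)$ differs from
$M(u)-\int u\,\f_s$ by at most $C\sqrt\hbar$ in norm. Therefore
\begin{equation}\label{eq:force}
\sup_q\|G_s(q)\Psi_{N,s}\|\le C\big(\eps_N(s)+\sqrt\hbar\,\big).
\end{equation}

\emph{Transport.} For $0\le s\le t$, let $\phi_s=(\chi\phi)\circ X_{t,s}$. By Proposition
\ref{prop:flow}, these functions are supported in a fixed ball and are Lipschitz in $(s,z)$, with bounds
independent of $\phi$ and $t$. They solve $\partial_s\phi_s+b_s\cdot\nabla\phi_s=0$ almost everywhere,
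and $\lambda=\int\phi_s\f_s$ does not depend on $s$. Consider
\[
Y(s)=e^{isH_N/\hbar}\big(M(\phi_s)-\lambda\big)\Psi_{N,s},\qquad\|Y(s)\|=\delta_s(\phi_s).
\]
The curve $s\mapsto\phi_s$ is Lipschitz in $L^2(\R^6)$, hence differentiable almost everywhere, and
$\|M(\theta)\|\le\|\theta\|_2$ by Lemmas \ref{lem:pauli} and \ref{lem:HS}. Together with Theorem
\ref{thm:comm}, this shows that $Y$ is Lipschitz and that, for almost every $s$,
\begin{align*}
\|Y'(s)\|&=\Big\|\Big(M(\partial_s\phi_s)+\frac i\hbar[H_N,M(\phi_s)]\Big)\Psi_{N,s}\Big\|\\
&\le\int|\nabla_p\phi_s(z)|\;\big\|n(z)\,G_s(q)\Psi_{N,s}\big\|\,dz+C\sqrt\hbar
\ \le\ C\big(\eps_N(s)+\sqrt\hbar\,\big).
\end{align*}
In the last inequality we used that $G_s(q)\Psi_{N,s}$ is antisymmetric, so that $\|n(z)\|\le1$ applies,
and then \eqref{eq:force}. Since $\|Y(0)\|\le C\eps_N(0)$, integration gives
\[
\delta_t(\chi\phi)\le C\big(\eps_N(0)+\sqrt\hbar\,\big)+C\int_0^t\eps_N(s)\,ds .
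\]

\emph{Conclusion.} The case $\phi=1$ bounds $\delta_t(\chi)$. Insert both bounds in \eqref{eq:cut}, use
$N^{-1/2}\le\sqrt\hbar$, and take the supremum over $\phi\in\cL$. Gr\"onwall's lemma gives
\eqref{eq:stab}.
\end{proof}

\section{Convergence to the Magnetic Vlasov Equation}\label{sec:main}

It remains to translate Theorem \ref{thm:stab} into a statement about Husimi measures.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Initial time.} For $\phi\in\cL$, put $\tilde\phi=\phi-\int\phi\,\f_0$. Then
$\|\tilde\phi\|_\infty\le2$ and $\int\tilde\phi\,\f_0=0$, so Lemma \ref{lem:count} gives
\[
\delta_0(\phi)^2=\|M(\tilde\phi)\Psi_{N,0}\|^2
\le\int\tilde\phi^{\otimes2}\big(\w^{(2)}_{N,0}-\f_0^{\otimes2}\big)+\frac8N .
\]
Narrow convergence of probability measures is uniform over test functions that are uniformly bounded and
uniformly Lipschitz \cite[Theorem 11.3.3]{Du}. Thus $\eps_N(0)\to0$ by Assumption \ref{I2}, and
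$\eps_N(t)\to0$ by Theorem \ref{thm:stab}.

\emph{Product test functions.} Let $\phi_1,\dots,\phi_k\in\cL$. In
$M(\phi_1)\cdots M(\phi_k)\Psi_{N,t}$, replace each $M(\phi_j)$ by the number $\int\phi_j\f_t$, starting
from the right. Each replacement costs at most $\eps_N(t)$. With Lemma \ref{lem:count},
\begin{equation}\label{eq:rate}
\Big|\int\phi_1\otimes\dots\otimes\phi_k\,\big(\w^{(k)}_{N,t}-\f_t^{\otimes k}\big)\Big|
\le k\,\eps_N(t)+\frac{k^2}N\longrightarrow0 .
\end{equation}

\emph{Bounded test functions.} Products of compactly supported functions in $\cL$ span a dense subspace
of $L^1(\R^{6k})$, and the densities are uniformly bounded by \eqref{eq:bounded}. Hence
$\int\varphi\,\w^{(k)}_{N,t}\to\int\varphi\,\f_t^{\otimes k}$ for every $\varphi\in L^1$. Let $\Omega$
be a ball containing the support of $\f_t^{\otimes k}$. The choice $\varphi=1_\Omega$ shows that the
mass of $\w^{(k)}_{N,t}$ outside $\Omega$ tends to zero. For $\varphi\in L^\infty$ we have
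$\varphi1_\Omega\in L^1$, so the convergence holds for $\varphi$ as well.
\end{proof}

\begin{remark}[Slater Determinants]
In a Slater determinant with projection $\omega$, a self-adjoint $\dG(O)$ has variance
$\operatorname{Tr}(\omega O(1-\omega)O)\le N\|O\|^2$. For such initial states,
\[
\eps_N(0)\le\sup_{\phi\in\cL}\Big|\int\phi\,\big(\w^{(1)}_{N,0}-\f_0\big)\Big|+N^{-1/2}.
\]
So convergence of the one-particle measure is enough, and \eqref{eq:stab} and \eqref{eq:rate} give a
rate.
\end{remark}

\section{Convergence in Wasserstein \texorpdfstring{$\mathbb W_2$}{W2}}\label{sec:W2}

For probability measures with finite $r$-th moments, convergence in $\mathbb W_r$ is equivalent to narrow
convergence together with convergence of the $r$-th moments \cite[Theorem 6.9]{Vi}. For $r<2$ it is
therefore enough to bound the second moments, and for $r=2$ to show that they converge. By symmetry and
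consistency, only $k=1$ has to be considered. As in \cite{CS}, the velocities are controlled by
conservation of energy. For the positions we use the virial identity.

\begin{proof}[Proof of Theorem \ref{thm:W2}]
Write $\Psi_t=\Psi_{N,t}$ and $\w_t=\w^{(1)}_{N,t}$, and let $\langle\cdot\rangle_t$ be the expectation
in $\Psi_t$. In this proof $\Pi_1$ is the kinetic momentum of the first particle, and $t\le T$.

\emph{Comparison of moments.} For fixed $q$, the functions $(q\J-\J x)\psi$ and $(v\J-\J\Pi)\psi$ are
the $\hbar$-Fourier transforms of
\[
(q-x)\,g^\hbar(x-q)\,\psi(x)\quad\text{and}\quad
\big[(A(q)-A(x))\,g^\hbar(x-q)-i\hbar\,(\nabla g^\hbar)(x-q)\big]\psi(x).
\]
Both have norm at most $C\sqrt\hbar\,\|\psi\|$ in $L^2(dq\,dx)$. Applying $\J$ in the first variable of
$\Psi_t$, we get
\begin{equation}\label{eq:moments}
\|x_1\Psi_t\|=\Big(\int|q|^2\w_t\Big)^{1/2}+O(\sqrt\hbar),\qquad
\|\Pi_1\Psi_t\|=\Big(\int|v|^2\w_t\Big)^{1/2}+O(\sqrt\hbar).
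\end{equation}
As long as these quantities stay bounded, we also get
\begin{equation}\label{eq:mixed}
\operatorname{Re}\langle x_1\Psi_t,\Pi_1\Psi_t\rangle=\int q\cdot v\;\w_t+O(\sqrt\hbar).
\end{equation}

\emph{Bounds.} Conservation of energy reads
\begin{equation}\label{eq:energy}
e_N=\tfrac12\|\Pi_1\Psi_t\|^2+\langle V(x_1)\rangle_t+\tfrac{N-1}{2N}\langle W(x_1-x_2)\rangle_t ,
\end{equation}
so $\|\Pi_1\Psi_t\|\le C$. For the bounded function $u_\eta=|x_1|^2/(1+\eta|x_1|^2)$, $\eta>0$, we have
\[
\frac d{dt}\langle u_\eta\rangle_t=\operatorname{Re}\langle(\nabla u_\eta)\Psi_t,\Pi_1\Psi_t\rangle,
\qquad|\nabla u_\eta|\le2\sqrt{u_\eta}.
\]
The identity is immediate on the domain of $H_N$, and extends to its form domain by density. Thus
$\langle u_\eta\rangle_t^{1/2}\le\|x_1\Psi_0\|+Ct$. Letting $\eta\to0$ gives $\|x_1\Psi_t\|\le C$ and
\begin{equation}\label{eq:virial}
\|x_1\Psi_t\|^2=\|x_1\Psi_0\|^2+2\int_0^t\operatorname{Re}\langle x_1\Psi_s,\Pi_1\Psi_s\rangle\,ds .
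\end{equation}
By \eqref{eq:moments} the second moments of $\w_t$ are bounded, which settles the case $r<2$. From now on
we use the hypotheses for $r=2$.

\emph{Velocities.} The position marginal of $\w^{(2)}_{N,t}$ is the law of $(x_1,x_2)$ convolved with an
approximate identity. By Theorem \ref{thm:main}, that law converges narrowly to $\rho_t^{\otimes2}$.
Hence the last term of \eqref{eq:energy} tends to $\frac12\int(W*\rho_t)\rho_t$. As $V$ is continuous
and bounded below, $\liminf\langle V(x_1)\rangle_t\ge\int V\rho_t$. Differentiation along the flow shows
that $\mathcal E[\f_t]=\mathcal E[\f_0]$. So \eqref{eq:moments} and \eqref{eq:energy} give
\[
\limsup_{N\to\infty}\int|v|^2\w_t\le\int|v|^2\f_t .
\]
With the cutoff $\chi$ of Section \ref{sec:stab}, we have $\int\chi|v|^2\w_t\to\int|v|^2\f_t$. Therefore
$\int(1-\chi)|v|^2\w_t\to0$, and the velocity moment converges.

\emph{Positions.} By Cauchy--Schwarz and the bound on the spatial moment,
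$\int(1-\chi)|q||v|\,\w_s\to0$. Hence $\int q\cdot v\,\w_s\to\int q\cdot v\,\f_s$ for each $s$. Using
\eqref{eq:moments}, \eqref{eq:mixed} and dominated convergence in \eqref{eq:virial}, we conclude that
\[
\lim_{N\to\infty}\int|q|^2\w_t=\int|q|^2\f_0+2\int_0^t\!\!\int q\cdot v\;\f_s\,dz\,ds=\int|q|^2\f_t .
\qedhere
\]
\end{proof}

\appendix
\section{The Classical Flow}\label{app}

The only point to watch in the usual fixed point argument is that the Lorentz force is merely locally
Lipschitz.

\begin{proof}[Proof of Proposition \ref{prop:flow}]
In \eqref{eq:b}, replace $\nabla W*\rho_t$ by any continuous field $F_t(q)$ with
$|F|\le\|\nabla W\|_\infty$ and $\Lip(F_t)\le\Lip(\nabla W)$. These fields form a complete metric space
in the supremum norm. The resulting $b$ is divergence free and Lipschitz in $z$ on bounded sets. Its
trajectories satisfy $\dot q=v$ and $\dot v=-v\times B-\nabla V-F$. The magnetic force does not change
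$|v|$, so $|q|+|v|$ grows at most exponentially, uniformly in $F$. Hence the flow $X^F$ is global,
preserves volume, and is Lipschitz on bounded sets.

The density $\f_0\circ X^F_{0,t}$ is a weak solution of the linear equation. It is the only one: for a
bounded solution, compactly supported Lipschitz test functions are admissible by mollification, and
testing with $(s,z)\mapsto\phi(X^F_{t,s}(z))$, $\phi\in C_c^\infty$, determines the solution at time $t$.
So weak solutions of \eqref{eq:vlasov} correspond to fixed points of
\[
(\Lambda F)_t(q)=\int\nabla W\big(q-q^F_t(z)\big)\,\f_0(z)\,dz ,
\]
where $q^F_t(z)$ is the position component of $X^F_{t,0}(z)$. All trajectories starting in the support of
$\f_0$ stay in a fixed ball for $t\le T$. On that ball, Gr\"onwall's lemma gives
\[
\|(\Lambda F)_t-(\Lambda\tilde F)_t\|_\infty\le C\int_0^t\|F_s-\tilde F_s\|_\infty\,ds .
\]
Thus a power of $\Lambda$ is a contraction, and $\Lambda$ has exactly one fixed point.
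\end{proof}

\end{document}
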